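\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathfrak X}
\newcommand{\Orb}{\mathcal O}
\newcommand{\fhi}{\varphi}
\DeclareMathOperator{\Unif}{Unif}
\DeclareMathOperator{\disp}{disp}
\DeclareMathOperator{\cl}{cl}

\title[Erd\H os space and countable dense homogeneity]{Erd\H os space, partial projective limits, and countable dense homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

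\begin{document}

\begin{abstract}
We construct a connected Polish space which is countable dense homogeneous but not locally connected.
This answers a question asked by Fitzpatrick and Zhou in 1990.
The space is one-dimensional, and each of its points has a totally separated neighborhood.
We obtain it from complete Erd\H os space, the space of endpoints of the Lelek fan, as a limit of a projective sequence whose bonding maps are partially defined.
We also show that it is strongly $n$-homogeneous for every $n$, and that it has a connected open subspace with exactly one cut point.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we construct a connected Polish space $\X$ which is countable dense homogeneous and is not locally connected.
A separable space is \emph{countable dense homogeneous} if, given two countable dense subsets, some homeomorphism of the space sends one onto the other.
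Fitzpatrick proved in \cite{Fit72} that a connected, locally compact, countable dense homogeneous metric space is locally connected.
Fitzpatrick and Zhou asked in \cite{FZ90} whether local compactness can be weakened to complete metrizability.
The space $\X$ shows that it cannot, even in dimension one (Theorem~\ref{thm:summary}).

Countable dense homogeneity goes back to Cantor and Brouwer, and its systematic study to Bennett \cite{Ben72}.
The standard examples, such as manifolds and Menger compacta, are strongly locally homogeneous, a property which implies countable dense homogeneity for Polish spaces \cite{ACM82}.
Other questions from \cite{FZ90} were settled by van Mill, who found a connected countable dense homogeneous Polish space which is not strongly locally homogeneous \cite{vM05}, and a countable dense homogeneous Polish space with a dense rigid open subspace \cite{vM08}.
To our knowledge the question on local connectedness has remained open; see the survey \cite{HvM18}.
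The closest result is in \cite{vM15}, where Fitzpatrick's theorem is extended to rim-compact spaces, and it is shown that a connected countable dense homogeneous Polish space is locally connected as soon as some point has a nondegenerate quasi-component in each of its open neighborhoods.
So a counterexample has to be connected globally while being extremely disconnected locally.

Our starting point is the tension between homogeneity and connectedness in spaces of endpoints.
The endpoints of the Lelek fan form a copy of complete Erd\H os space, which is one-dimensional, totally separated, and countable dense homogeneous \cite{KOT96}.
Adding the vertex of the fan makes this space connected, but destroys its homogeneity.
Basso and Camerlo \cite{BC21} investigated the endpoints of fences, that is, of compact metrizable spaces having only points and arcs as components.
Among the endpoints of their Fra\"iss\'e fence they found a one-dimensional space which is $n$-homogeneous for all $n$, and another space whose quasi-components have exactly two points.
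The space $\X$ retains the main features of these examples, and is connected:
\begin{itemize}
\item It is countable dense homogeneous, and every bijection between finite subsets extends to a homeomorphism (Theorem~\ref{thm:homogeneous}).
In particular Ungar's theorem that $2$-homogeneous continua are locally connected \cite{Ung75} does not extend to connected Polish spaces.
\item It is an increasing union of totally separated open sets (Proposition~\ref{prop:polish}), yet no finite set disconnects it (Theorem~\ref{thm:connected}).
\item It is one-dimensional (Proposition~\ref{prop:dimension}), hence homeomorphic to a $G_\delta$ subset of $\R^3$.
\item It has a connected open subspace with exactly one cut point (Proposition~\ref{prop:cutpoint}).
So the phenomena of \cite{vM05, vM08} already occur in dimension one.
A completely regular countable dense homogeneous space having an open subset with a unique cut point was given by Watson and Simon \cite{WS92}.
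\end{itemize}

As in the projective Fra\"iss\'e theory of \cite{IS06, BC21}, we define the space by a projective sequence, and produce its homeomorphisms one level at a time.
However, our levels $Y_n$ are totally separated Polish spaces, and our bonding maps are defined only on open subsets.
A point of $Y_{n+1}$ is a dense sequence of points of $Y_n$, each carrying a real weight which is coded by a point of complete Erd\H os space.
When one weight dominates, the bonding map selects the corresponding term.
By the classical argument of Erd\H os \cite{Erd40}, no clopen set can prevent the weight from being transferred to another term, and this makes the limit connected.
During the transfer the bonding map becomes undefined, and this leaves room for totally separated open sets.
Finally, any two dense sequences are almost rearrangements of each other, which accounts for homogeneity.

The paper is organized as follows.
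Section~\ref{sec:basic} fixes the terminology and gives a criterion for countable dense homogeneity.
In Section~\ref{sec:blocks} we define the passage from one level to the next and study its homeomorphisms.
In Section~\ref{sec:limit} we define $\X$ and establish its homogeneity, its connectedness, and its dimension.

\section{Terminology and basic facts}\label{sec:basic}

All spaces are separable and metrizable, and $\N=\{0,1,2,\dots\}$.
We write $\cl A$ for the closure of $A$.

\begin{definition}
\leavevmode
\begin{itemize}
\item A space is \emph{totally separated} if its clopen sets separate points.
\item A space is \emph{almost zero-dimensional} if every point has arbitrarily small neighborhoods which are intersections of clopen sets.
\item A space is \emph{strongly $\ell$-homogeneous} if every bijection between two $\ell$-element subsets extends to a homeomorphism of the space.
\item A space is \emph{strongly locally homogeneous} if it has a basis of open sets $O$ such that any point of $O$ can be sent to any other by a homeomorphism which is the identity outside $O$.
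\item A point of a connected space is a \emph{cut point} if its complement is disconnected.
\end{itemize}
\end{definition}

We use three facts from dimension theory.
A space has dimension at most one if and only if it is the union of two subspaces of dimension at most zero, and in a zero-dimensional space disjoint closed sets are separated by a clopen set \cite[Chapter 1]{Eng78}.
An almost zero-dimensional space has dimension at most one \cite{OT94}; see also \cite[Chapter 4]{DvM10}.

We also use Ekeland's principle \cite{Eke74}: if $f\ge0$ is a continuous function on a nonempty complete metric space $(C,d)$, there is $c\in C$ such that $f(c')\ge f(c)-\frac12d(c,c')$ for all $c'\in C$.

\subsection{Uniform homeomorphisms}

Let $(Z,d)$ be a metric space with $d\le1$.
We denote by $\Unif(Z)$ the group of bijections $g$ of $Z$ such that $g$ and $g^{-1}$ are uniformly continuous.
The \emph{displacement} of $g$ is
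\[
\disp(g)=\sup_{z\in Z}d(g(z),z).
\]
Notice that $\disp(g^{-1})=\disp(g)$ and $\disp(gh)\le\disp(g)+\disp(h)$.

A subset of $Z$ is \emph{uniformly clopen} if its characteristic function is uniformly continuous.
Such sets form a Boolean algebra, and their preimages under uniformly continuous maps are uniformly clopen.

\begin{lemma}\label{lem:swap}
Suppose that the uniformly clopen sets separate the points of $Z$.
Let $\{a^1,b^1\},\dots,\{a^\ell,b^\ell\}$ be pairwise disjoint subsets of $Z$, and let $s_j\in\Unif(Z)$ satisfy $s_j(a^j)=b^j$.
Then there is $s\in\Unif(Z)$ such that $s(a^j)=b^j$ for all $j$, and for each $z\in Z$ the point $s(z)$ is one of $z$, $s_j(z)$, $s_j^{-1}(z)$, for some $j$.
\end{lemma}

\begin{proof}
Choose pairwise disjoint uniformly clopen sets $V_c\ni c$, for $c$ ranging over the union of the sets $\{a^j,b^j\}$.
For each $j$ with $a^j\ne b^j$, let $W_j=V_{a^j}\cap s_j^{-1}[V_{b^j}]$.
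Define $s$ to be $s_j$ on $W_j$, $s_j^{-1}$ on $s_j[W_j]$, and the identity elsewhere.
Then $s$ is an involution.
It is uniformly continuous, because it is so on each piece of a finite partition into uniformly clopen sets.
\end{proof}

The next lemma is a form of von Neumann's observation on rearranging sequences with the same cluster points \cite{vN35}.

\begin{lemma}\label{lem:match}
Suppose that $Z$ has no isolated points, and let $(y_i)$, $(y'_i)$ be dense sequences in $Z$.
Let $\eta>0$ and $m,m'\in\N$ be such that $d(y_m,y'_{m'})\le\eta$.
Then there is a permutation $\sigma$ of $\N$ such that $\sigma(m')=m$, $d(y_{\sigma(i)},y'_i)\le\eta$ for all $i$, and $\lim_i d(y_{\sigma(i)},y'_i)=0$.
\end{lemma}

\begin{proof}
Each nonempty open set contains infinitely many terms of both sequences.
Pair $m$ with $m'$.
At step $k\ge1$, take the least unpaired index of the first sequence if $k$ is odd, and of the second if $k$ is even.
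Pair it with an unpaired index of the other sequence, so that the corresponding points are at distance less than $\eta/k$.
\end{proof}

\subsection{A criterion for countable dense homogeneity}

Call $\bar x=(x^1,\dots,x^\ell)\in Z^\ell$ \emph{injective} if its entries are distinct.
The injective tuples form an open subset of $Z^\ell$.
For $\varepsilon>0$, let
\[
\Orb_\varepsilon(\bar x)=\{g\bar x\mid g\in\Unif(Z),\ \disp(g)\le\varepsilon\},
\]
where $g$ acts on each entry.
The following criterion combines two standard arguments: the one which concludes the proof of Effros' theorem \cite{Eff65}, and the back-and-forth of \cite{Ben72, Ung78}.

\begin{proposition}\label{prop:criterion}
Let $Z$ be complete.
Assume that $\cl\Orb_\varepsilon(\bar x)$ is a neighborhood of $\bar x$, for every injective tuple $\bar x$ and every $\varepsilon>0$.
Then each $\Orb_\varepsilon(\bar x)$ is itself a neighborhood of $\bar x$, and $Z$ is countable dense homogeneous.
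\end{proposition}

\begin{proof}
Say that $\alpha\in(0,2^{-n}]$ is \emph{$n$-small} for $g\in\Unif(Z)$ if $d(z,z')\le\alpha$ implies $d(g^{-1}(z),g^{-1}(z'))\le2^{-n}$.
Suppose that $g_{n+1}=s_ng_n$ for all $n$, where $\disp(s_n)$ is bounded by a number which is $n$-small for $g_n$.
Then both $(g_n)$ and $(g_n^{-1})$ are uniformly Cauchy.
Their limits are uniformly continuous and inverse to each other, so $(g_n)$ converges uniformly to an element of $\Unif(Z)$.

Fix an injective $\bar x$ and $0<\varepsilon\le1$.
For the first assertion it suffices to show that every injective $\bar y\in\cl\Orb_{\varepsilon/4}(\bar x)$ belongs to $\Orb_\varepsilon(\bar x)$.
We define $g_n,h_n\in\Unif(Z)$ and numbers $\alpha_n,\beta_n\le2^{-n-2}\varepsilon$, which are $n$-small for $g_n,h_n$ respectively, so that
\begin{equation}\label{eq:zigzag}
h_n\bar y\in\cl\Orb_{\alpha_n}(g_n\bar x).
\end{equation}
Let $g_0,h_0$ be the identity and $\alpha_0=\varepsilon/4$.
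Given $g_n,h_n,\alpha_n$, choose $\beta_n$.
The set $\cl\Orb_{\beta_n}(h_n\bar y)$ is a neighborhood of $h_n\bar y$, so by \eqref{eq:zigzag} it contains $s_ng_n\bar x$ for some $s_n$ with $\disp(s_n)\le\alpha_n$.
Put $g_{n+1}=s_ng_n$ and choose $\alpha_{n+1}$.
In turn, the neighborhood $\cl\Orb_{\alpha_{n+1}}(g_{n+1}\bar x)$ of $g_{n+1}\bar x$ contains $t_nh_n\bar y$ for some $t_n$ with $\disp(t_n)\le\beta_n$.
Put $h_{n+1}=t_nh_n$.
The limits $g,h$ of the two sequences have displacement at most $\varepsilon/2$, and $g\bar x=h\bar y$ by \eqref{eq:zigzag}.
Thus $\bar y=h^{-1}g\bar x\in\Orb_\varepsilon(\bar x)$.

Now let $A,B$ be countable dense sets, with fixed enumerations.
We define $g_n\in\Unif(Z)$ and finite sets $F_n\subseteq A$ with $g_n[F_n]\subseteq B$, starting from the identity and $F_0=\emptyset$.
Let $\alpha$ be $n$-small for $g_n$.
If $n$ is even, let $a$ be the first element of $A\setminus F_n$.
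By the first assertion and the density of $B$, there is $s_n$ with $\disp(s_n)\le\alpha$ which fixes $g_n[F_n]$ pointwise and sends $g_n(a)$ into $B$.
If $n$ is odd, let $b$ be the first element of $B\setminus g_n[F_n]$.
Since $g_n[A]$ is dense, there is $s_n$ with $\disp(s_n)\le\alpha$ which fixes $g_n[F_n]$ pointwise and satisfies $s_n^{-1}(b)=g_n(a)$ for some $a\in A$.
In both cases put $g_{n+1}=s_ng_n$ and $F_{n+1}=F_n\cup\{a\}$; if there is no element to treat, change nothing.
The limit of $(g_n)$ agrees with $g_n$ on $F_n$, so it sends $A$ onto $B$.
\end{proof}

\section{Blocks and their extensions}\label{sec:blocks}

The levels of our projective sequence are metric spaces of the following kind.

\begin{definition}
A \emph{block} is a nonempty complete separable metric space $(Y,d)$, with $d\le1$ and without isolated points, such that:
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} if $d(a,b)>t\ge0$, there is a uniformly clopen set which contains the closed ball of center $a$ and radius $t$, and does not contain $b$;
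\item\label{B2} for all $a,b\in Y$ there is a surjective isometry $s$ of $Y$ with $s(a)=b$ and $\disp(s)=d(a,b)$.
\end{enumerate}
\end{definition}

By \ref{B1}, a block is almost zero-dimensional and its uniformly clopen sets separate points.

The basic example is the additive group
\[
E=\{e\in\Z^\N\mid\|e\|<\infty\},\qquad\text{where}\quad\|e\|=\sum_{n\in\N}2^{-n}|e(n)|,
\]
with the metric $d(e,e')=\min\{1,\|e-e'\|\}$.
It is complete and separable.
It has no isolated points, since the unit vectors $u_n$ tend to $0$.
Translations witness \ref{B2}.
The sets $\{e\mid\sum_{n\le N}2^{-n}|e(n)-a(n)|\le t\}$ witness \ref{B1}, since two points at distance less than $2^{-N}$ agree on all coordinates $n\le N$.

\begin{remark}
The function $M(e)=1/(1+\|e\|)$ is upper semi-continuous on the Cantor set $(\Z\cup\{\infty\})^\N$.
So $\{(e,t)\mid0\le t\le M(e)\}$ is a smooth fence in the sense of \cite[Section 4]{BC21}, and $e\mapsto(e,M(e))$ identifies $E$ with the set of upper endpoints of its arcs.
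The space $E$ is a model of complete Erd\H os space, see \cite{DvM09}.
We do not use these facts in the proofs.
\end{remark}

Let $\theta:E\to\R$ be the homomorphism $\theta(e)=\sum_n2^{-n}e(n)$, so that $|\theta(e)|\le\|e\|$.
The next lemma is a variant of the argument in \cite{Erd40}.

\begin{lemma}\label{lem:erdos}
If $C\subseteq E$ is nonempty and clopen, then $\theta[C]=\R$.
\end{lemma}

\begin{proof}
Fix $t\in\R$ and let $f(e)=|\theta(e)-t|$.
By Ekeland's principle, there is $e\in C$ such that $f(e')\ge f(e)-\frac12\|e-e'\|$ for all $e'\in C$.
Suppose that $f(e)>0$.
For large $n$ both $e+u_n$ and $e-u_n$ belong to $C$, and at one of them $f$ takes the value $f(e)-2^{-n}$.
This is a contradiction, so $\theta(e)=t$.
\end{proof}

\begin{definition}
Let $Y$ be a block, and fix a dense sequence $(q_i)_{i\in\N}$ in $Y$.
The \emph{extension} of $Y$ is the set
\[
Y^+=\{(z_i,e_i)_{i\in\N}\in(Y\times E)^\N\mid\lim_id(z_i,q_i)=0,\ \lim_i\|e_i\|=0\},
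\]
with the metric $d\big((z_i,e_i),(z'_i,e'_i)\big)=\sup_i\max\{d(z_i,z'_i),d(e_i,e'_i)\}$.

For $a=(z_i,e_i)\in Y^+$, we call the points $z_i$ the \emph{terms} of $a$, and the numbers $w_i(a)=\theta(e_i)$ its \emph{weights}.
We write $w(a)=(w_i(a))_{i\in\N}$, an element of $c_0$.
Denoting by $\delta_i$ the unit vectors of $c_0$, let
\[
\rho(a)=\min\Big\{1,\ \inf_i\|w(a)-3\delta_i\|_\infty\Big\}.
\]
If $\rho(a)<1$, there is an index $i$ such that $w_i(a)>2$ and $|w_j(a)|<1$ for all $j\ne i$.
We call it the \emph{leading index} of $a$, and let $\pi(a)=z_i$.
If $\rho(a)=1$, then $\pi(a)$ is undefined.
\end{definition}

If $a$ has leading index $i$, then $\rho(a)=\|w(a)-3\delta_i\|_\infty$.
Notice also that the terms of any $a\in Y^+$ form a dense sequence in $Y$, as $Y$ has no isolated points.

\begin{lemma}\label{lem:extension}
Let $Y$ be a block.
\begin{enumerate}
\item $Y^+$ is a block.
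\item The function $\rho$ is $1$-Lipschitz, and $\pi$ is $1$-Lipschitz on its domain, which is open.
\item For each $y\in Y$ there are infinitely many $a\in Y^+$ with $\rho(a)=0$ and $\pi(a)=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $Y^+$ is closed in $(Y\times E)^\N$ for the supremum metric, so it is complete.
The sequences which eventually agree with $(q_i,0)$ are dense, so it is separable.
It clearly has no isolated points.
If $d(a,b)>t$, the same inequality holds for one of the coordinates in $Y$ or in $E$, and we obtain \ref{B1} by pulling back a uniformly clopen set along that coordinate.

For \ref{B2}, let $a=(z_i,e_i)$ and $b=(z'_i,e'_i)$.
Choose surjective isometries $t_i$ of $Y$ with $t_i(z_i)=z'_i$ and $\disp(t_i)=d(z_i,z'_i)$, and put
\begin{equation}\label{eq:translation}
T_{a,b}\big((y_i,f_i)_{i\in\N}\big)=\big(t_i(y_i),\ f_i+e'_i-e_i\big)_{i\in\N}.
\end{equation}
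Since $\disp(t_i)$ and $\|e'_i-e_i\|$ tend to $0$, this is a surjective isometry of $Y^+$.
It sends $a$ to $b$ and has displacement $d(a,b)$.

(2) Only pairs with $d(a,b)<1$ need to be considered.
For these we have $\|w(a)-w(b)\|_\infty\le d(a,b)$, so $|\rho(a)-\rho(b)|\le d(a,b)$.
If both points have leading indices, these coincide, and hence $d(\pi(a),\pi(b))\le d(a,b)$.

(3) Take $(z_0,e_0)=(y,3u_0)$, $e_i=0$ for $i\ge1$, $z_i=q_i$ for $i\ge2$, and any $z_1$.
\end{proof}

\subsection{Homeomorphisms of an extension}

We need two ways of producing elements of $\Unif(Y^+)$.
The first lifts a homeomorphism of $Y$.
The second moves finitely many points within their $\pi$-fibers, while changing $\rho$ and $\pi$ only a little.

\begin{proposition}\label{prop:lift}
For every $g\in\Unif(Y)$ there is $g^+\in\Unif(Y^+)$ such that $\rho g^+=\rho$, and $\pi g^+=g\pi$ on the domain of $\pi$.
\end{proposition}

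\begin{proof}
By Lemma~\ref{lem:match}, there is a permutation $\sigma$ such that $d(g(q_{\sigma(i)}),q_i)\to0$.
Let
\[
g^+\big((z_i,e_i)_{i\in\N}\big)=\big(g(z_{\sigma(i)}),e_{\sigma(i)}\big)_{i\in\N}.
\]
As $g$ is uniformly continuous, $d(g(z_{\sigma(i)}),g(q_{\sigma(i)}))\to0$.
So $g^+$ takes values in $Y^+$, and it is uniformly continuous.
As $g^{-1}$ is uniformly continuous, $d(g^{-1}(q_{\sigma^{-1}(i)}),q_i)\to0$.
So the same formula with $g^{-1}$ and $\sigma^{-1}$ defines a uniformly continuous inverse of $g^+$.
The two identities hold because $g^+$ permutes the weights together with the terms.
\end{proof}

\begin{proposition}\label{prop:vertical}
Let $0<\varepsilon\le\frac12$ and $\eta>0$.
Let $a^j,b^j\in Y^+$, for $1\le j\le\ell$, satisfy $\rho(a^j),\rho(b^j)\le\varepsilon$ and $\pi(a^j)=\pi(b^j)$, and assume that $\pi(a^1),\dots,\pi(a^\ell)$ are distinct.
Then there is $s\in\Unif(Y^+)$ such that $s(a^j)=b^j$ for all $j$ and, for every $c\in Y^+$:
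\begin{enumerate}[label=\upshape(\alph*)]
\item $|\rho(s(c))-\rho(c)|\le2\varepsilon$;
\item $d(\pi(s(c)),\pi(c))\le\eta$, provided that both points are defined.
\end{enumerate}
\end{proposition}

\begin{proof}
The sets $\{a^j,b^j\}$ are pairwise disjoint, and a map satisfies (a) and (b) if and only if its inverse does.
By Lemma~\ref{lem:swap}, it is therefore enough to treat a single pair $a=(z_i,e_i)$, $b=(z'_i,e'_i)$.

Let $m,m'$ be the leading indices of $a,b$, so that $z_m=z'_{m'}$.
Lemma~\ref{lem:match} gives a permutation $\sigma$ with $\sigma(m')=m$, such that the numbers $d(z_{\sigma(i)},z'_i)$ are at most $\eta$ and tend to $0$.
It follows that $d(q_{\sigma(i)},q_i)\to0$.
Hence
\[
S\big((y_i,f_i)_{i\in\N}\big)=(y_{\sigma(i)},f_{\sigma(i)})_{i\in\N}
\]
defines a surjective isometry of $Y^+$, which preserves both $\rho$ and $\pi$.

Let $T=T_{S(a),b}$ be as in \eqref{eq:translation}.
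Then $T$ moves every term of every point by at most $\eta$, and it adds the fixed vector $v=w(b)-w(S(a))$ to the weights.
Both $S(a)$ and $b$ have leading index $m'$, so $\|v\|_\infty\le2\varepsilon\le1$.
Thus $T$ satisfies (a).
Moreover, if $c$ and $T(c)$ both have leading indices, these coincide, for otherwise some weight would change by more than $1$.
Thus $T$ satisfies (b).
The map $s=TS$ is as required.
\end{proof}

\section{The limit space}\label{sec:limit}

Let $Y_0=E$ and $Y_{n+1}=Y_n^+$.
We use the letters $d,\rho,\pi$ at all levels.
Add a symbol $*$ to each $Y_n$, and agree that $\pi(a)=*$ when $\pi(a)$ is undefined, that $\pi(*)=*$, and that $\rho(*)=1$.

\begin{definition}
Let
\[
\X=\Big\{x\in\prod_{n\in\N}(Y_n\cup\{*\})\ \Big|\ \pi(x_{n+1})=x_n\text{ for all }n,\text{ and }\lim_n\rho(x_n)=0\Big\}.
\]
For $x\in\X$ and $n\in\N$, let $r_n(x)=\sup_{m>n}\rho(x_m)$, and let $U_n=\{x\in\X\mid r_n(x)<1\}$.
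\end{definition}

The sequence $(r_n(x))_{n\in\N}$ is nonincreasing and tends to $0$, so the sets $U_n$ increase and cover $\X$.
We have $x\in U_n$ if and only if $x_n\ne*$.
A coordinate of $x$ determines the preceding ones, so distinct points of $\X$ differ in all sufficiently large coordinates.
By Lemma~\ref{lem:extension}(3), for every $c\in Y_n$ there is $x\in\X$ with $x_n=c$ and $r_n(x)=0$.

\subsection{A complete metric}

We want a point $y$ to be close to $x$ when, for some large $n$, the point $y_n$ is close to $x_n$ and $r_n(y)$ is small.
We define the metric through a family of test functions.

Given $\fhi:Y_n\to[0,1]$, put $\fhi(*)=1$ and define $\fhi^+:Y_{n+1}\to[0,1]$ and $\widehat\fhi:\X\to[0,1]$ by
\[
\fhi^+(a)=\max\{\rho(a),\fhi(\pi(a))\},\qquad\widehat\fhi(x)=\max\{r_n(x),\fhi(x_n)\}.
\]
Then $\widehat{\fhi^+}=\widehat\fhi$.
In upper estimates by a maximum we adopt the following convention: \emph{a term comparing two points is omitted if one of them is $*$.}
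With this convention,
\begin{align}
|\fhi^+(a)-\fhi^+(b)|&\le\max\{|\rho(a)-\rho(b)|,\ |\fhi(\pi(a))-\fhi(\pi(b))|\},\label{eq:plus}\\
|\widehat\fhi(x)-\widehat\fhi(y)|&\le\max\{|r_n(x)-r_n(y)|,\ |\fhi(x_n)-\fhi(y_n)|\}.\label{eq:hat}
\end{align}
Indeed, if for instance $x_n=*$, then $\widehat\fhi(x)=r_n(x)=1$ and $r_n(y)\le\widehat\fhi(y)\le1$.
By \eqref{eq:plus} and Lemma~\ref{lem:extension}(2), if $\fhi$ is $1$-Lipschitz then so is $\fhi^+$.

Let $\Lambda_n$ be the set of $1$-Lipschitz functions $Y_n\to[0,1]$ whose range has diameter at most $2^{-n}$.
Let $\Phi_0=\Lambda_0$ and $\Phi_{n+1}=\Lambda_{n+1}\cup\{\fhi^+\mid\fhi\in\Phi_n\}$.
Define pseudometrics $p_n$ on $Y_n$ and $D$ on $\X$ by
\[
p_n(a,b)=\sup_{\fhi\in\Phi_n}|\fhi(a)-\fhi(b)|,\qquad
D(x,y)=\sup_{n\in\N}\ \sup_{\fhi\in\Lambda_n}|\widehat\fhi(x)-\widehat\fhi(y)|.
\]

\begin{lemma}\label{lem:estimates}
Let $n\in\N$, $a,b\in Y_{n+1}$, and $x,y\in\X$.
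\begin{enumerate}
\item $p_n\le d$, and $p_{n+1}(a,b)\le\max\{2^{-n-1},\ |\rho(a)-\rho(b)|,\ p_n(\pi(a),\pi(b))\}$.
\item $D(x,y)\le\max\{2^{-n},\ \sup_{m\ge n}|r_m(x)-r_m(y)|,\ p_n(x_n,y_n)\}$.
\item If $x,y\in U_n$, then $D(x,y)\le\max\{2^{-n},\ r_n(x),\ r_n(y),\ d(x_n,y_n)\}$.
\item $|r_n(x)-r_n(y)|\le D(x,y)$.
If $r_n(x),r_n(y)\le1-2^{-n}$, then also $\min\{2^{-n},d(x_n,y_n)\}\le D(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functions in $\Phi_n$ are $1$-Lipschitz, and the second inequality follows from \eqref{eq:plus}.

(2) Let $\fhi\in\Lambda_m$.
If $m\le n$, then $\widehat\fhi=\widehat\psi$ for some $\psi\in\Phi_n$, and we apply \eqref{eq:hat} to $\psi$.
If $m>n$, then \eqref{eq:hat} gives $|\widehat\fhi(x)-\widehat\fhi(y)|\le\max\{|r_m(x)-r_m(y)|,2^{-m}\}$.

(3) This follows from (1) and (2), as $r_m\le r_n$ for $m\ge n$.

(4) Use the following two elements of $\Lambda_n$: the zero function, and the function $c\mapsto1-2^{-n}+\min\{2^{-n},d(c,x_n)\}$.
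\end{proof}

\begin{proposition}\label{prop:polish}
$(\X,D)$ is a complete separable metric space without isolated points.
Each $U_n$ is open and totally separated, and the map $x\mapsto x_n$ is continuous on it.
\end{proposition}

\begin{proof}
If $D(x,y)=0$, then $x_n=y_n$ for all large $n$ by Lemma~\ref{lem:estimates}(4), so $x=y$.
By the same item, $r_n$ is continuous and $U_n$ is open.
Given $x\in U_n$, choose $m>n$ with $r_m(x)<\frac12$.
For $y$ sufficiently close to $x$ we have $y\in U_n$ and $d(x_n,y_n)\le d(x_m,y_m)\le D(x,y)$.
So the $n$-th coordinate is continuous on $U_n$.
The coordinates $m\ge n$ then give a continuous injection of $U_n$ into a product of blocks, so $U_n$ is totally separated.

For each $n$ and each $c$ in a countable dense subset of $Y_n$, choose $x\in\X$ with $x_n=c$ and $r_n(x)=0$.
By Lemma~\ref{lem:estimates}(3), every ball of $\X$ contains infinitely many of these points.
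So $\X$ is separable and has no isolated points.

Let $(x^j)_{j\in\N}$ be a Cauchy sequence.
As $j\to\infty$, the sequences $(r_n(x^j))_{n\in\N}$ converge uniformly to a nonincreasing sequence $(t_n)$, which tends to $0$.
Fix $N\ge1$ with $t_N<\frac12$.
For each $n\ge N$, Lemma~\ref{lem:estimates}(4) shows that $x^j_n$ converges to some $x_n\in Y_n$.
We have $\rho(x_{n+1})\le t_n<1$, so $\pi(x_{n+1})=x_n$ by continuity.
Defining the remaining coordinates by applying $\pi$, we get a point $x\in\X$ with $r_n(x)\le t_n$ for $n\ge N$.
By Lemma~\ref{lem:estimates}(3), $\limsup_jD(x^j,x)\le\max\{2^{-n},t_n\}$ for all $n\ge N$.
Hence $x^j\to x$.
\end{proof}

\subsection{Homogeneity properties of \texorpdfstring{$\X$}{X}}

\begin{theorem}\label{thm:homogeneous}
The space $\X$ is countable dense homogeneous, and it is strongly $\ell$-homogeneous for every $\ell\ge1$.
\end{theorem}

We verify the hypothesis of Proposition~\ref{prop:criterion}, using homeomorphisms which come from a single level.
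For $g\in\Unif(Y_n)$, let
\[
\disp_n(g)=\sup_{c\in Y_n}p_n(g(c),c).
\]

\begin{lemma}\label{lem:liftX}
For every $g\in\Unif(Y_n)$ there is $\widetilde g\in\Unif(\X)$ such that:
\begin{enumerate}
\item $\widetilde g(x)_n=g(x_n)$ for all $x\in U_n$;
\item $r_m\widetilde g=r_m$ for all $m\ge n$;
\item $\disp(\widetilde g)\le\max\{2^{-n},\disp_n(g)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_n=g$ and $g_{m+1}=g_m^+$ for $m\ge n$, as given by Proposition~\ref{prop:lift}, and let each $g_m$ fix $*$.
Put $\widetilde g(x)_m=g_m(x_m)$ for $m\ge n$, and define the lower coordinates by applying $\pi$.
This is a bijection of $\X$, whose inverse is defined in the same way from the maps $g_m^{-1}$.
Items (1) and (2) are immediate, and (3) follows from Lemma~\ref{lem:estimates}(2).

We check that $\widetilde g$ is uniformly continuous; the argument for its inverse is the same.
Fix $m\ge n$, and choose $0<\delta<2^{-m}$ such that $d(a,b)\le\delta$ implies $d(g_m(a),g_m(b))\le2^{-m}$.
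Suppose that $D(x,y)\le\delta$, and put $x'=\widetilde g(x)$, $y'=\widetilde g(y)$.
Then $|r_k(x')-r_k(y')|\le\delta$ for all $k\ge m$.

If $r_m(x),r_m(y)\le1-2^{-m}$, then $d(x_m,y_m)\le\delta$ by Lemma~\ref{lem:estimates}(4), so $D(x',y')\le2^{-m}$ by Lemma~\ref{lem:estimates}(2).
Otherwise $r_m(x'),r_m(y')\ge1-2^{1-m}$.
For $\fhi\in\Lambda_k$ with $k\le m$ we have $r_m\le\widehat\fhi\le1$, so $|\widehat\fhi(x')-\widehat\fhi(y')|\le2^{1-m}$.
For $k>m$ the same bound follows from \eqref{eq:hat}.
So in both cases $D(x',y')\le2^{1-m}$.
\end{proof}

In the next lemma it is essential that the changes made to $\rho$ at different levels do not add up.

\begin{lemma}\label{lem:approx}
Let $\bar x,\bar y\in\X^\ell$, $n\in\N$, and $2^{-n}\le\varepsilon\le\frac12$.
Suppose that $r_n(x^j),r_n(y^j)\le\varepsilon$ for all $j$, and that the sets $\{x^j_n,y^j_n\}$ are pairwise disjoint.
Let $\gamma=\max_jd(x^j_n,y^j_n)$.
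Then $\bar y\in\cl\Orb_{\gamma+3\varepsilon}(\bar x)$.
\end{lemma}

\begin{proof}
By induction on $m\ge n$ we find $g_m\in\Unif(Y_m)$ such that
\[
g_m(x^j_m)=y^j_m\quad\text{for all }j,\qquad\disp_m(g_m)<\gamma+3\varepsilon.
\]
For $m=n$, property \ref{B2} and Lemma~\ref{lem:swap} give such a map, with displacement at most $\gamma$.

Given $g_m$, choose $\eta>0$ with $\disp_m(g_m)+\eta<\gamma+3\varepsilon$.
Let $a^j=g_m^+(x^j_{m+1})$ and $b^j=y^j_{m+1}$.
Then $\rho(a^j),\rho(b^j)\le\varepsilon$ and $\pi(a^j)=y^j_m=\pi(b^j)$.
The points $y^j_m$ are distinct, because the points $y^j_n$ are.
Let $s$ be given by Proposition~\ref{prop:vertical}, and put $g_{m+1}=sg_m^+$, so that $g_{m+1}(x^j_{m+1})=y^j_{m+1}$.

Let $c\in Y_{m+1}$ and $c'=g_{m+1}(c)$.
Then $|\rho(c')-\rho(c)|\le2\varepsilon$.
If neither $\pi(c)$ nor $\pi(c')$ is $*$, then $\pi(g_m^+(c))=g_m(\pi(c))$ is within $\eta$ of $\pi(c')$, and so
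\[
p_m(\pi(c'),\pi(c))\le\eta+\disp_m(g_m).
\]
By Lemma~\ref{lem:estimates}(1),
\[
\disp_{m+1}(g_{m+1})\le\max\{2^{-m-1},\ 2\varepsilon,\ \eta+\disp_m(g_m)\}<\gamma+3\varepsilon.
\]
This completes the induction.

The maps $\widetilde g_m$ of Lemma~\ref{lem:liftX} have displacement at most $\gamma+3\varepsilon$.
By Lemma~\ref{lem:estimates}(3),
\[
D(\widetilde g_m(x^j),y^j)\le\max\{2^{-m},r_m(x^j),r_m(y^j)\},
\]
which tends to $0$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homogeneous}]
Let $\bar x$ be injective and $0<\varepsilon\le\frac12$.
Choose $n$ such that $2^{-n}\le\varepsilon$, $r_n(x^j)<\varepsilon$ for all $j$, and the points $x^j_n$ are distinct.
By Proposition~\ref{prop:polish}, every $\bar y$ sufficiently close to $\bar x$ satisfies the hypotheses of Lemma~\ref{lem:approx} with $\gamma\le\varepsilon$.
So $\cl\Orb_{4\varepsilon}(\bar x)$ is a neighborhood of $\bar x$.
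By Proposition~\ref{prop:criterion}, the space $\X$ is countable dense homogeneous, and the $\Unif(\X)$-orbit of every injective tuple is open.

Let now $\bar x,\bar y$ be injective $\ell$-tuples with no entry in common.
Lemma~\ref{lem:approx}, with $\varepsilon=\frac12$ and $n$ large, shows that $\bar y$ is in the closure of the orbit of $\bar x$.
As the orbit of $\bar y$ is open, the two orbits coincide.
For arbitrary injective $\ell$-tuples, pass through a third one which has no entry in common with either.
\end{proof}

\subsection{Connected open subsets of \texorpdfstring{$\X$}{X}}

We prove the connectedness of $\X$ together with that of a family of open subsets.
For an open set $O\subseteq Y_n$, let $O^\sharp$ be the set of all $a=(z_i,e_i)\in Y_{n+1}$ such that
\[
w_i(a)>2\text{ for some }i,\qquad\text{and}\qquad z_i\in O\text{ whenever }w_i(a)\ge2.
\]
This set is open.
Indeed, the weights of $a$ tend to $0$, so the set $\{i\mid w_i(a)\ge2\}$ is finite and can only shrink under a small perturbation of $a$.
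Moreover $\pi^{-1}(O)\subseteq O^\sharp$, and if $O_1,O_2$ are disjoint then so are $O_1^\sharp,O_2^\sharp$.

A \emph{tower} is a sequence of open sets $O_n\subseteq Y_n$ such that $O_n^\sharp\subseteq O_{n+1}$ for all $n$.
Its \emph{limit} is the open set
\[
O_\infty=\{x\in\X\mid x_n\in O_n\text{ for some }n\}.
\]
If $x\in O_\infty$, then $x_n\in O_n$ for all large $n$.
The space $\X$ is the limit of the tower $(Y_n)$.

\begin{theorem}\label{thm:connected}
If $(O_n)$ is a tower and $F\subseteq\X$ is finite, then $O_\infty\setminus F$ is connected.
In particular, $\X$ is connected.
\end{theorem}

The proof uses copies of the levels inside $\X$.

\begin{lemma}\label{lem:section}
For each $x\in U_n$ there is a continuous map $\iota:Y_n\to\X$ such that $\iota(x_n)=x$, and $\iota(c)_n=c$ and $r_n(\iota(c))=r_n(x)$ for all $c\in Y_n$.
\end{lemma}

\begin{proof}
Put $\iota(c)_n=c$.
For $m\ge n$, let $\iota(c)_{m+1}$ be obtained from $x_{m+1}$ by replacing the term at the leading index with $\iota(c)_m$.
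Define the lower coordinates by applying $\pi$.
No weight is changed above level $n$, so $\iota(c)\in\X$ and $r_m(\iota(c))=r_m(x)$ for $m\ge n$.
Also $d(\iota(c)_m,\iota(c')_m)=d(c,c')$ for $m\ge n$.
Applying Lemma~\ref{lem:estimates}(2) at level $m$ and letting $m\to\infty$, we see that $\iota$ is $1$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Let $C$ be a relatively clopen subset of $O_\infty\setminus F$, let $x\in C$, and let $y\in O_\infty\setminus F$.
Given $0<\varepsilon<1$, we find a point of $C$ within $\varepsilon$ of $y$.
This implies that $y\in C$, and proves the theorem.

Choose $n$ so large that
\[
2^{-n},r_n(x),r_n(y)<\varepsilon,\qquad x_n,y_n\in O_n,\qquad v_n\notin\{*,x_n\}\text{ for all }v\in F.
\]
Write $x_{n+1}=(z_i,e_i)$, and let $i_0$ be its leading index, so that $z_{i_0}=x_n$.
Since the terms are dense in $Y_n$, there is $i_1\ne i_0$ such that
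\[
z_{i_1}\in O_n,\qquad d(z_{i_1},y_n)<\varepsilon,\qquad z_{i_1}\ne v_n\text{ for all }v\in F.
\]
For $e,e'\in E$, let $a(e,e')\in Y_{n+1}$ be obtained from $x_{n+1}$ by replacing $e_{i_0}$ with $e$ and $e_{i_1}$ with $e'$.
Let $\iota:Y_{n+1}\to\X$ be given by Lemma~\ref{lem:section} for $x$, and put $f(e,e')=\iota(a(e,e'))$.
Then $f$ is continuous and $f(e_{i_0},e_{i_1})=x$.

The weights of $a(e,e')$ at indices other than $i_0,i_1$ have absolute value at most $\rho(x_{n+1})<\varepsilon$.
So the $n$-th coordinate of $f(e,e')$ is one of $*,z_{i_0},z_{i_1}$, and hence $f(e,e')\notin F$.
Moreover, if $\theta(e)>2$ or $\theta(e')>2$, then $a(e,e')\in O_n^\sharp\subseteq O_{n+1}$, and hence $f(e,e')\in O_\infty$.

As $\theta(e_{i_0})>2$, it follows that $\{e'\in E\mid f(e_{i_0},e')\in C\}$ is a nonempty clopen subset of $E$.
By Lemma~\ref{lem:erdos}, it contains a point $e'$ with $\theta(e')=3$.
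For this $e'$, the set $\{e\in E\mid f(e,e')\in C\}$ is again nonempty and clopen, so it contains a point $e$ with $\theta(e)=0$.

Let $x'=f(e,e')\in C$.
The point $x'_{n+1}=a(e,e')$ has leading index $i_1$, and $\rho(x'_{n+1})\le\rho(x_{n+1})$.
Thus $x'_n=z_{i_1}$ and $r_n(x')\le r_n(x)<\varepsilon$.
By Lemma~\ref{lem:estimates}(3), $D(x',y)<\varepsilon$.
\end{proof}

\begin{proposition}\label{prop:cutpoint}
The space $\X$ has a connected open subspace with exactly one cut point.
This subspace is neither homogeneous nor countable dense homogeneous.
\end{proposition}

\begin{proof}
Fix $o\in\X$ with $r_0(o)=0$.
For $n\ge1$, use Lemma~\ref{lem:extension}(3) to choose $c_n\in Y_n\setminus\{o_n\}$ with $\rho(c_n)=0$ and $\pi(c_n)=o_{n-1}$.
Each $Y_n$ is totally separated and hereditarily Lindel\"of, so there is a decreasing sequence $(W_{n,k})_{k\in\N}$ of clopen subsets of $Y_n$ with intersection $\{o_n\}$.
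We may assume that $c_n\notin W_{n,0}$ for $n\ge1$.
Let
\[
N_k=\{a\in Y_k\mid\pi^{k-n}(a)\in W_{n,k}\text{ for all }n\le k\}.
\]
Then $o_k\in N_k$, and $N_k$ is relatively clopen in the open set $\{a\in Y_k\mid\pi^k(a)\ne*\}$.
Also $N_{k+1}\subseteq\pi^{-1}(N_k)$.
Therefore the sets
\[
R_0=Y_0\setminus N_0,\qquad R_{k+1}=\pi^{-1}(N_k)\setminus N_{k+1}
\]
are open, and $c_k\in R_k$ for $k\ge1$.

Define towers $(A_k)$ and $(B_k)$ by $A_0=R_0$, $B_0=\emptyset$, and
\[
(A_{k+1},B_{k+1})=
\begin{cases}
(A_k^\sharp\cup R_{k+1},\ B_k^\sharp)&\text{if $k+1$ is even},\\
(A_k^\sharp,\ B_k^\sharp\cup R_{k+1})&\text{if $k+1$ is odd}.
\end{cases}
\]
Since $R_{k+1}$ and $N_{k+1}$ are disjoint subsets of $N_k^\sharp$, an induction shows that $A_k,B_k,N_k$ are pairwise disjoint.
So $A_\infty$ and $B_\infty$ are disjoint open sets, neither of which contains $o$.

If $x\in U_0\setminus\{o\}$, there is a least $k$ with $x_k\notin N_k$, and then $x_k\in R_k$.
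Hence the set $V=A_\infty\cup B_\infty\cup\{o\}$ equals $A_\infty\cup B_\infty\cup U_0$, and is open.
For $k\ge1$, choose $x^k\in\X$ with $x^k_k=c_k$ and $r_k(x^k)=0$.
By Lemma~\ref{lem:estimates}(3) at level $k-1$, we have $D(x^k,o)\le2^{1-k}$.
These points belong alternately to $B_\infty$ and $A_\infty$, so $o$ is an accumulation point of both sets.

By Theorem~\ref{thm:connected}, $V$ is connected, and so is $V\setminus\{v\}$ for every $v\ne o$.
On the other hand $V\setminus\{o\}$ is disconnected.
Thus $o$ is the only cut point of $V$, and it is fixed by all homeomorphisms of $V$.
In particular, no homeomorphism of $V$ sends a countable dense set containing $o$ onto one which omits $o$.
\end{proof}

\subsection{The dimension of \texorpdfstring{$\X$}{X}}

\begin{proposition}\label{prop:dimension}
The space $\X$ is one-dimensional.
\end{proposition}

\begin{proof}
As $\X$ is connected and has more than one point, it is not zero-dimensional.
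So it suffices to show that each open set $U_k$ has dimension at most one.

The product $P=\prod_{m\ge k}Y_m$ is almost zero-dimensional, because its factors are.
Hence it has dimension at most one, and it is the union of two subspaces of dimension at most zero.
Let $Z$ be one of them.
Let $\kappa:U_k\to P$ be the continuous injection $\kappa(x)=(x_m)_{m\ge k}$, and let $S=\kappa^{-1}(Z)$.
We show that $S$ has a basis of relatively clopen sets, which concludes the proof.

Let $x\in S$ and $0<\varepsilon<1$.
Choose $n\ge k$ with $2^{-n}<\varepsilon$ and $r_n(x)<\varepsilon/2$.
There are relatively clopen sets $K_m\subseteq Z$, for $m\ge n$, such that
\begin{gather*}
\kappa(x)\in K_n\subseteq\{z\in Z\mid d(z_n,x_n)<\varepsilon\},\\
\{z\in Z\mid\rho(z_m)\le\varepsilon/2\}\subseteq K_m\subseteq\{z\in Z\mid\rho(z_m)<\varepsilon\}\quad\text{for }m>n.
\end{gather*}
The set $K=\bigcap_{m\ge n}\kappa^{-1}(K_m)$ is closed in $S$ and contains $x$.
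By Lemma~\ref{lem:estimates}(3), all its points are within $\varepsilon$ of $x$.
Given $y\in K$, choose $n'\ge n$ with $r_{n'}(y)<\varepsilon/2$.
Then
\[
\{y'\in S\mid r_{n'}(y')<\varepsilon/2\text{ and }\kappa(y')\in K_n\cap\dots\cap K_{n'}\}
\]
is a neighborhood of $y$ in $S$ which is contained in $K$.
So $K$ is also open in $S$.
\end{proof}

We can now collect the properties of $\X$.

\begin{theorem}\label{thm:summary}
\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item $\X$ is a connected, one-dimensional Polish space.
\item $\X$ is countable dense homogeneous, and strongly $\ell$-homogeneous for every $\ell\ge1$.
\item Every point of $\X$ has a totally separated neighborhood.
In particular, $\X$ is not locally connected at any point.
\item $\X$ has a connected open subspace which is not countable dense homogeneous, and $\X$ is not strongly locally homogeneous.
\end{enumerate}
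\end{theorem}

\begin{proof}
\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item Combine Proposition~\ref{prop:polish}, Theorem~\ref{thm:connected}, and Proposition~\ref{prop:dimension}.
\item This is Theorem~\ref{thm:homogeneous}.
\item By Proposition~\ref{prop:polish}, the open sets $U_n$ are totally separated, and $\X$ has no isolated points.
\item The first assertion is in Proposition~\ref{prop:cutpoint}.
The second follows from it, since strong local homogeneity passes to open subspaces, and strongly locally homogeneous Polish spaces are countable dense homogeneous \cite{ACM82}.
\qedhere
\end{enumerate}
\end{proof}

Complete Erd\H os space embeds in the plane and carries a Polish group structure.
We do not know whether either feature can be retained in a connected example.

\begin{question}
Is every connected, countable dense homogeneous $G_\delta$ subset of the plane locally connected?
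Is every connected, countable dense homogeneous Polish group locally connected?
\end{question}

\end{document}
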